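\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\del}{\delta}
\newcommand{\vt}{\vartheta}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\wg}{\widehat\gamma}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Sparse domination without curvature]{Sparse domination of singular Radon transforms without curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

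\begin{abstract}
We study the operators $f\mapsto\int f(\gamma_t(x))K(t)dt$, where $\gamma_0(x)\equiv x$ and $K$ is a Calder\'on--Zygmund kernel, with no curvature hypothesis on $\gamma$. Let $\calC$ be a Denjoy--Carleman class, or the class of smooth germs definable in an o-minimal structure. We prove that these operators, and the associated maximal functions, are locally bounded on $L^p$ for every $\gamma\in\calC$ if and only if $\calC$ is quasianalytic. In that case they also satisfy sparse bounds, uniformly over the leaves of a singular foliation, and weighted norm inequalities. This extends Hu's sparse domination theorem and the one-parameter theorem of Stein and Street for real analytic $\gamma$. In particular, the Hilbert transform and the maximal function along a quasianalytic vector field are locally bounded on $L^p$, $1<p<\infty$, in every dimension.
\end{abstract}

\maketitle
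\tableofcontents

\section{Introduction}

Our aim is to remove the curvature hypothesis from the sparse domination theorem for singular Radon transforms, and to determine the function classes in which this can be done. Let $\gamma_t(x)$ be a $C^\infty$ mapping from a neighborhood of the origin in $\R^n\times\R^k$ to $\R^n$, with $\gamma_0(x)\equiv x$. We consider
\begin{equation}\label{defT}
Tf(x)=\int f(\gamma_t(x))K(t)dt,\qquad
Mf(x)=\sup_{0<\del\le a_0}\del^{-k}\int_{|t|<\del}|f(\gamma_t(x))|dt .
\end{equation}
Christ, Nagel, Stein and Wainger \cite{CNSW} proved local $L^p$ bounds for $T$ and $M$ when $\gamma$ is curved to finite order. Following work of Lacey \cite{La}, Oberlin \cite{Ob}, and Cladek and Ou \cite{CO} on convolution operators, Hu \cite{Hu} obtained sparse and weighted bounds for $T$ under the same condition.

Many natural families are not curved. The first example to keep in mind is $\gamma_t(x)=x+tv(x)$, where $v$ is a vector field. It gives
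\begin{equation}\label{Hv}
H_vf(x)=p.v.\int_{-a_0}^{a_0}f(x+tv(x))\frac{dt}{t}
\end{equation}
and a maximal function $M_v$, the subjects of conjectures of Stein and Zygmund. For Lipschitz fields in the plane, $L^2$ bounds appear in the recent preprints \cite{OAI,Lo}. For $n\ge3$ we know of no such result, even for $C^\infty$ fields. A second example is
$$
\gamma_t(x)=(x_1+t,\ x_2+x_3t^2,\ x_3).
$$
Here $\R^3$ splits into invariant planes $\{x_3=c\}$, $c\ne0$, and invariant lines inside $\{x_3=0\}$. The curvature condition holds on each of these leaves, but it degenerates where the dimension drops.

Some hypothesis is needed, since flat $C^\infty$ curves give counterexamples \cite{SW}. Real analyticity suffices. Bourgain \cite{Bo} treated $M_v$ for analytic $v$ in the plane, and \cite[Section 21]{CNSW} contains a differentiation theorem for analytic $\gamma$. Stein and Street \cite{SS3} then proved $L^p$ bounds for $T$ and $M$ for all analytic $\gamma$, as part of a multi-parameter theory. They verify the finite generation hypotheses of \cite{St2,SS2} by using the Noetherian property of the ring of analytic germs and a division theorem of Weierstrass type. Weierstrass division fails in the quasianalytic Denjoy--Carleman classes larger than the analytic class \cite{Chi}.

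We show that quasianalyticity is nevertheless the exact dividing line, and that it gives sparse bounds as well as $L^p$ bounds. The sparse and weighted bounds appear to be new even for analytic $\gamma$.

Section 2 collects two facts on spaces of homogeneous type. In Section 3 we construct the sub-Riemannian geometry of $\gamma$, and in Section 4 we prove a uniform modulus of continuity at a single scale. Section 5 fixes the setting for the sparse bound, which is proved in Sections 6 and 7. The counterexamples are in Section 8.

\subsection{Statement of the main result}

As in \cite{Hu}, a \emph{Calder\'on--Zygmund kernel} is a compactly supported distribution $K$ on $\R^k$, smooth away from $0$, with $|\partial^\alpha K(t)|\le C_\alpha|t|^{-k-|\alpha|}$, and such that $\langle K,\phi(R\,\cdot)\rangle$ is bounded uniformly over $R>0$ and over smooth $\phi$ supported in the unit ball with $\|\phi\|_{C^1}\le1$. We set
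$$
T_*f(x)=\sup_{\varepsilon>0}\Big|\int_{|t|>\varepsilon}f(\gamma_t(x))K(t)dt\Big|,
$$
and write $\calT f$ for any of $|Tf|$, $T_*f$ and $Mf$. The function $f$ is bounded and Borel, and is also smooth in the case of $T$.

We refer to \cite{vdD} for o-minimal structures, which are always taken over the real field. Such a structure is \emph{polynomially bounded} if every definable function of one variable grows at most polynomially at infinity.

\begin{defn}
A germ is \emph{tame} if it has a $C^\infty$ representative that is definable in a polynomially bounded o-minimal structure.
\end{defn}

Let $(m_j)$ be a nondecreasing log-convex sequence with $m_0=1$. Its \emph{Denjoy--Carleman class} consists of the smooth germs $F$ satisfying, for some $C$ and on some neighborhood,
$$
|\partial^\alpha F|\le C^{|\alpha|+1}|\alpha|!\,m_{|\alpha|}\quad\text{for all }\alpha.
$$
A class of germs is \emph{quasianalytic} if it contains no nonzero germ with vanishing Taylor series. By the Denjoy--Carleman theorem, the class above is quasianalytic exactly when $\sum_j m_{j-1}/(jm_j)=\infty$. Rolin, Speissegger and Wilkie \cite{RSW} proved that all its germs are then tame. The choice $m_j=1$ gives the analytic germs, and $m_j=\prod_{i=1}^j\log(e+i)$ gives a strictly larger quasianalytic class.

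In Section 3 we attach to $\gamma$ a family of Carnot--Carath\'eodory balls $B(x,\del)$. Each ball is an immersed submanifold, whose dimension $\nu=\nu(x)\in\{0,\dots,n\}$ may vary with $x$. We give it the $\nu$-dimensional Hausdorff measure $\mu$, and write
$$
\langle f\rangle_{B,r}=\Big(\frac1{\mu(B)}\int_B|f|^rd\mu\Big)^{1/r}.
$$

\begin{defn}
A countable family $\calS$ of balls of the same dimension is \emph{$\sigma$-sparse} if there are pairwise disjoint Borel sets $E(B)\subset B$ with $\mu(E(B))\ge\sigma\mu(B)$. Its \emph{sparse form} is
$$
\Lambda_{\calS,r,s'}(f,g)=\sum_{B\in\calS}\mu(B)\langle f\rangle_{B,r}\langle g\rangle_{B,s'},
$$
where $s'$ is the exponent conjugate to $s$.
\end{defn}

Finally, $\Sigma$ is the interior of the set of points $(\frac1r,\frac1s)$ at which the single scale averages are uniformly $L^r\to L^s$ improving on these balls; see \eqref{improving}.

\begin{thm}\label{main}
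Suppose that $\gamma$ is tame, or that it is curved to finite order at $0$. Then for each $1<p<\infty$ the region $\Sigma$ contains a point $(\frac1r,\frac1s)$ with $r<p<s$. Moreover, there are a neighborhood $V$ of $0$ and numbers $a_0,\del_0,\sigma>0$ with the following property. Let $K$ be supported in $\{|t|<a_0\}$ and let $(\frac1r,\frac1s)\in\Sigma$. For every $z\in V$, every $f$ as above and every bounded Borel $g$, there is a $\sigma$-sparse family $\calS$ of balls contained in $B(z,10\del_0)$ such that
\begin{equation}\label{sparse}
\int_{B(z,\del_0)}\calT f\,|g|\,d\mu\le C\Lambda_{\calS,r,s'}(f,g).
\end{equation}
The constant $C$ does not depend on $z$, $f$ or $g$.
\end{thm}

When $\gamma$ is curved to finite order, the balls are open and $\mu$ is Lebesgue measure. Then \eqref{sparse} is a sparse bound of the kind proved in \cite{Hu}, now also for $T_*$ and $M$. In general, the uniformity in $z$ lets us return to Lebesgue measure on $\R^n$.

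\begin{cor}\label{weighted}
In the setting of Theorem \ref{main}, let $r<p<s$ and let $w$ be a Borel weight. Suppose that for almost every $z$ in a neighborhood of $\overline V$,
\begin{equation}\label{Ap}
\langle w\rangle_{B,\frac s{s-p}}\langle w^{-1}\rangle_{B,\frac r{p-r}}\le A\quad\text{for all balls }B\subset B(z,60\del_0).
\end{equation}
Then for a neighborhood $V_0\subset V$ of $0$, depending only on $\gamma$,
$$
\int_{V_0}(\calT f)^pw\,dx\le C_A\int_{\R^n}|f|^pw\,dx .
$$
In particular, $T$, $T_*$ and $M$ are bounded from $L^p(\R^n)$ to $L^p(V_0)$ for all $1<p<\infty$.
\end{cor}

Condition \eqref{Ap} is the usual condition $w\in A_{p/r}\cap\mathrm{RH}_{(s/p)'}$, imposed along the leaves. Taking $\gamma_t(x)=x+tv(x)$ and covering a compact set by finitely many neighborhoods gives the following.

\begin{cor}\label{vector}
Let $n\ge2$, and let $v$ be a vector field on an open set $\Omega\subset\R^n$ whose germ at each point is tame. For every compact $L\subset\Omega$ there is $a_0>0$ such that $H_v$, its maximal truncation and $M_v$ are bounded from $L^p(\R^n)$ to $L^p(L)$ for $1<p<\infty$. Consequently, for $f\in L^p_{\mathrm{loc}}$ with $p>1$,
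$$
\lim_{\del\to0}\frac1{2\del}\int_{-\del}^{\del}f(x+tv(x))dt=f(x)\quad\text{for almost every }x\in\Omega .
$$
\end{cor}

The hypothesis on the function class cannot be weakened.

\begin{thm}\label{sharp}
Let $\calC$ be a Denjoy--Carleman class, or the class of $C^\infty$ germs definable in an o-minimal structure. Let $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\calC$ is quasianalytic.
\item[(b)] For all $n,k$ and $\gamma\in\calC$ there are $V_0$ and $a_0$ such that $T:L^p(\R^n)\to L^p(V_0)$ is bounded for every $K$ supported in $\{|t|<a_0\}$.
\item[(c)] For all $n,k$ and $\gamma\in\calC$ there are $V_0$ and $a_0$ such that $M:L^p(\R^n)\to L^p(V_0)$ is bounded.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{main} has a geometric part and an analytic part. In the geometric part we apply the Noetherian property only to formal power series. This gives relations among commutators up to errors that vanish to infinite order. Tameness converts them into exact relations with bounded, possibly discontinuous, coefficients. Each relation holds on its own neighborhood, and a compactness argument shows that finitely many suffice. In the analytic part we compare the single scale operators with a dyadic martingale on each leaf. This keeps all constants independent of the leaf.

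\begin{rem}
We do not settle the conjectures of Stein and Zygmund for Lipschitz or general $C^\infty$ fields in dimensions $n\ge3$. The constants in Corollary \ref{vector} depend on more than the Lipschitz norm of $v$, and the counterexamples behind Theorem \ref{sharp} are not of the form $x+tv(x)$.
\end{rem}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the base point, the scale and the functions involved, and $A\simeq B$ if also $B\lesssim A$. The exponent $\varepsilon>0$ may decrease from line to line. The Euclidean ball in $\R^\nu$ with center $0$ and radius $\eta$ is $B^\nu(\eta)$.

\section{Spaces of homogeneous type}

Here a space of homogeneous type is a metric space $(U,\rho)$ with a doubling Borel measure $\mu$. We use Christ's dyadic cubes, normalized by rescaling the metric.

\begin{thm}[{\cite[Theorem 11]{Ch}}]\label{cubes}
There are $\vt\in(0,1)$ and $c,C,\varepsilon>0$, depending only on the doubling constant, with the following property. Given $\del_0>0$, put $\del_j=\vt^j\del_0$. There are nested partitions $\calG_j$, $j\ge0$, of $U$ up to a null set, such that each $Q\in\calG_j$ has diameter less than $\del_j$, contains a ball $B(x_Q,c\del_j)$, and satisfies
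\begin{equation}\label{boundary}
\mu\{x\in Q:\rho(x,U\setminus Q)\le\tau\del_j\}\le C\tau^\varepsilon\mu(Q),\qquad\tau>0.
\end{equation}
\end{thm}

For $Q\in\calG_j$ put $Q^*=B(x_Q,2\del_j)$ and $Q^{**}=B(x_Q,3\del_j)$. Let $E_j$ be the conditional expectation with respect to $\calG_j$, with $E_j=0$ for $j<0$, and let $D_j=E_j-E_{j-1}$.

Our leaves are doubling only locally. The following device, in the spirit of Mac\'ias and Segovia \cite{MS}, cuts out a piece to which Theorem \ref{cubes} applies.

\begin{lem}\label{plump}
Suppose that $\mu$ is doubling on the balls with center in $B(z,2r_0)$ and radius at most $8r_0$. Then there is an open set $U$ with $B(z,r_0)\subset U\subset B(z,2r_0)$ such that
$$
\mu(B(x,r)\cap U)\simeq\mu(B(x,r)),\qquad x\in U,\ r\le4r_0 .
$$
In particular, $U$ is a space of homogeneous type. All constants depend only on the given doubling constant.
\end{lem}

\begin{proof}
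Let $U_{-1}=\{z\}$, $U_i=\bigcup_{y\in U_{i-1}}B(y,2^{-i}r_0)$ and $U=\bigcup_iU_i$. Given $x\in U$ and $i\ge0$, there is $y\in U_{i-1}$ with $\rho(x,y)<2^{1-i}r_0$. Then $B(y,2^{-i}r_0)\subset U\cap B(x,2^{2-i}r_0)$, and doubling gives the claim.
\end{proof}

\section{Sub-Riemannian geometry without H\"ormander's condition}

\subsection{Families of bounded type}

Following \cite{St2,Hu}, set
$$
W(t,x)=\frac{\partial}{\partial\lambda}\Big|_{\lambda=1}\gamma_{\lambda t}\circ\gamma_t^{-1}(x),\qquad X_\alpha=\frac1{\alpha!}\partial_t^\alpha W(0,\cdot),\quad\alpha\ne0 .
$$
Then $W(0,\cdot)=0$, and $\gamma$ is recovered from the equation
\begin{equation}\label{ode}
\frac{d}{d\lambda}\gamma_{\lambda t}(x)=\lambda^{-1}W(\lambda t,\gamma_{\lambda t}(x)).
\end{equation}
By a \emph{bracket} we mean one of the $X_\alpha$ or an iterated commutator of them. We give $X_\alpha$ the degree $|\alpha|$ and let degrees add under commutators. The family $\gamma$ is \emph{curved to finite order} at $0$ if the brackets span $\R^n$ there.

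Given an integer $d$, list the brackets of degree at most $d$ as $X_1,\dots,X_q$, with degrees $d_1,\dots,d_q$. For $\del>0$ put $Z_j=\del^{d_j}X_j$, and for $v\in\R^n$ put
$$
|v|_{\del,x}=\inf\Big\{|c|:c\in\R^q,\ v=\sum_jc_jZ_j(x)\Big\}\in[0,\infty].
$$
Let $\calV$ be the smallest set of vector fields in $x$, with parameters $\del$ and $t$, that contains $W(\del t,x)$ and $Z_1,\dots,Z_q$ and is closed under the operations $\partial_{t_i}$ and $[Z_j,\cdot\,]$.

A quantity depending on $(\del,x)$ is \emph{eventually bounded} if it is bounded on some set $\{0<\del<\lambda,\ |x|<\lambda\}$.

\begin{defn}\label{type}
The family $\gamma$ is of \emph{bounded type} if $d$ can be chosen so that $\sup_{|t|\le1}|F(\del,t,x)|_{\del,x}$ is eventually bounded for every $F\in\calV$.
\end{defn}

No regularity is asked of the coefficients, and the neighborhood may depend on $F$.

\begin{thm}\label{tametype}
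If $\gamma$ is tame, or curved to finite order at $0$, then it is of bounded type.
\end{thm}

\begin{proof}
For each $F\in\calV$ and each $m$, there is an expansion
\begin{equation}\label{taylor}
F=\sum_{\deg X<m}p_X(t)\,\del^{\deg X}X+\del^mG_m(\del,t,x),
\end{equation}
where the sum runs over brackets, the $p_X$ are polynomials and $G_m$ is smooth. Indeed, this holds for the generators of $\calV$ by Taylor's formula, and both operations preserve it.

If $\gamma$ is curved to finite order, choose $d$ so that $X_1,\dots,X_q$ span at $0$. Then $|v|_{\del,x}\lesssim\del^{-d}|v|$ near the origin, and \eqref{taylor} with $m=d+1$ gives the result.

Now let $\gamma$ be tame. Consider the submodule of $\R[[\del,x]]^n$ generated by the Taylor series at the origin of all the fields $\del^{\deg X}X$. The ring $\R[[\del,x]]$ is Noetherian, so for some $d$ this submodule is generated by the Taylor series of $Z_1,\dots,Z_q$. Fix this $d$, and let $Z(\del,x)$ be the matrix with columns $Z_j(x)$.

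Let $F\in\calV$. By truncating the formal relations and using \eqref{taylor}, we obtain for every $m$ a polynomial map $c_m(\del,t,x)\in\R^q$ with
\begin{equation}\label{approx}
|F-Zc_m|\le C_m(\del+|x|)^m,\qquad|t|\le1,
\end{equation}
for $(\del,x)$ near the origin. Both $F$ and $Z$ are definable in the same structure as $\gamma$, since inversion, composition and differentiation preserve definability.

Suppose the conclusion fails for $F$. By definable choice there is a definable map $\lambda\mapsto(\del,t,x)(\lambda)$, for small $\lambda>0$, such that
$$
0<\del<\lambda,\qquad|x|<\lambda,\qquad|t|\le1,\qquad|F|_{\del,x}>1/\lambda .
$$
We evaluate everything along this curve. By o-minimality and polynomial boundedness, a nonnegative definable function of $\lambda$ either vanishes for all small $\lambda$, or is at least $\lambda^N$ for some $N$ and all small $\lambda$.

First apply this to the distance from $F$ to the range of $Z$. By \eqref{approx} that distance is $O(\lambda^m)$ for every $m$. Hence it vanishes, and $F$ lies in the range of $Z$ for small $\lambda$. Since $|F|_{\del,x}>0$, it follows that $Z\neq0$.

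Next apply it to the least nonzero singular value of $Z$. This value is at least $\lambda^N$ for some $N$. The vector $F-Zc_N$ lies in the range of $Z$ and has length $O(\lambda^N)$, so it equals $Zc'$ with $c'$ bounded. Thus $F=Z(c_N+c')$ with bounded coefficients, contrary to $|F|_{\del,x}>1/\lambda$.
\end{proof}

Testing along curves in this way is a real variant of the curve criterion for integral closure of modules; compare \cite{Ga}.

\subsection{The scaling maps}

Until the end of Section 7 we assume only that $\gamma$ is of bounded type. Let $\rho(x,y)\in[0,\infty]$ be the infimum of the $\del$ for which $x$ can be joined to $y$ by an absolutely continuous path on $[0,1]$ with
\begin{equation}\label{path}
\varphi'=\sum_ja_j\,\del^{d_j}X_j(\varphi),\qquad\Big\|\sum_ja_j^2\Big\|_\infty<1 .
\end{equation}
This is a metric that may take the value $\infty$. Put $B(x,\del)=\{y:\rho(x,y)<\del\}$, and note that this ball lies within Euclidean distance $O(\del)$ of $x$.

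Let $\nu(x)$ be the rank of $X_1(x),\dots,X_q(x)$. For $I=(i_1,\dots,i_l)$ write $|I|=l$ and $Z_I=Z_{i_1}\wedge\dots\wedge Z_{i_l}$, and put $\Lambda_l(x,\del)=\max_{|I|=l}|Z_I(x)|$.

We recall Street's quantitative Frobenius theorem, which extends the scaling maps of \cite{NSW} to fields that need not span.

\begin{thm}[{\cite[Section 4]{St1}, \cite[Theorem 11.1]{St2}}]\label{frobenius}
Let $\nu=\nu(x)\ge1$ and $0<c_0\le1$, and assume that the paths defining $B(x,c_0\del)$ stay in a compact subset of the domain. Suppose that $[Z_i,Z_j]=\sum_lc_{ij}^lZ_l$ on this ball. For each $m$, let $A_m<\infty$ bound the $C^m$ norms of the $Z_j$, and the $C^0$ norms on the ball of all derivatives $Z_{i_1}\cdots Z_{i_{m'}}c_{ij}^l$ with $m'\le m$.

Then there are $\eta,\xi>0$, a smooth injective map $\Phi:B^\nu(\eta)\to B(x,c_0\del)$ and vector fields $Y_j$ on $B^\nu(\eta)$ such that
$$
\Phi(0)=x,\quad B(x,\xi\del)\subset\Phi(B^\nu(\eta)),\quad d\Phi(Y_j)=Z_j\circ\Phi,\quad\max_{|I|=\nu}|\det Y_I|\simeq1 .
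$$
The numbers $\eta,\xi$ and the implied constants depend only on $A_2,c_0,n,q,d$. The norm $\|Y_j\|_{C^m}$ is bounded in terms of these quantities, $m$ and $A_m$.
\end{thm}

\begin{prop}\label{chart}
There are $\eta,\xi,a_1>0$ such that the following holds for $(\del,x)$ near the origin. The rank is constant on $B(x,\del)$. If $\nu=\nu(x)\ge1$, there are $\Phi=\Phi_{x,\del}$ and $Y_j$ as in Theorem \ref{frobenius}, and moreover:
\begin{enumerate}
\item[(a)] $\Phi^*\mu=h\,du$, where $h\simeq\Lambda_\nu(x,\del)$ and $|\nabla\log h|\lesssim1$;
\item[(b)] $\wg_t=\Phi^{-1}\circ\gamma_{\del t}\circ\Phi$ is defined on $B^\nu(\eta/2)$ for $|t|\le a_1$;
\item[(c)] for each $m$, the $C^m$ norms of $\wg$ and of the $Y_j$ are eventually bounded;
\item[(d)] the $Y_j$ are the brackets of degree at most $d$ of the family $\wg$.
\end{enumerate}
\end{prop}

\begin{proof}
We adapt the use of Cramer's rule in \cite{NSW}. The Euclidean derivative of $Z_i$ in the direction $Z_j$ is $[Z_j,Z_i]+(DZ_j)Z_i$. The first term is a bounded combination of $Z_1,\dots,Z_q$, and the matrix $DZ_j$ is bounded. Therefore
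\begin{equation}\label{wedge}
|\nabla_{Z_j}Z_I|\lesssim\Lambda_{|I|}(\cdot,\del).
\end{equation}
By Gronwall's inequality, $\Lambda_l(y,\del)\simeq\Lambda_l(x,\del)$ for all $l$ and all $y\in B(x,\del)$. In particular the rank is constant on this ball. Choose $J$ with $|J|=\nu$ and $|Z_J(x)|=\Lambda_\nu(x,\del)$. By \eqref{wedge} there is a fixed $c_0>0$ such that $|Z_J|\simeq\Lambda_\nu(x,\del)$ on $B(x,c_0\del)$.

On this smaller ball each $F\in\calV$ with $|F|_{\del,\cdot}<\infty$ can be written uniquely as $\sum_{j\in J}c_j(F)Z_j$, where
$$
c_j(F)=\frac{\langle Z_{J,j\to F},Z_J\rangle}{|Z_J|^2}.
$$
Here $Z_{J,j\to F}$ is $Z_J$ with $Z_j$ replaced by $F$. These functions are smooth near the closure of the ball, and $|c_j(F)|\lesssim|F|_{\del,\cdot}$. Taking the Lie derivative of the representation along integral curves of $Z_i$ gives
$$
Z_ic_j(F)=c_j([Z_i,F])-\sum_{l\in J}c_l(F)\,c_j([Z_i,Z_l]).
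$$
Also $\partial_{t_i}c_j(F)=c_j(\partial_{t_i}F)$. By induction, each derivative of $c_j(F)$ with respect to $t$ and the $Z_i$ is a polynomial in finitely many functions $c_l(F')$, $F'\in\calV$. Its supremum over the ball and over $|t|\le1$ is therefore eventually bounded.

Thus Theorem \ref{frobenius} applies. Each $A_m$ is finite and eventually bounded, so $\eta$ and $\xi$ are uniform near the origin. Since $Y_i=\sum_{j\in J}(c_j(Z_i)\circ\Phi)Y_j$, we have $|\det Y_J|\simeq1$. Now $h=(|Z_J|\circ\Phi)/|\det Y_J|$, and (a) follows from \eqref{wedge}.

The pullback of $W(\del t,\cdot)$ is
$$
\widehat W=\sum_{j\in J}\big(c_j(W(\del t,\cdot))\circ\Phi\big)Y_j .
$$
It vanishes at $t=0$. Each of its $C^m$ norms is eventually bounded, because the $Y_j$ span uniformly. We solve \eqref{ode} with $\widehat W$ in place of $W$. By uniqueness the solution is $\wg$, which proves (b) and (c). Part (d) holds because pullback commutes with commutators and with derivatives in $t$.
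\end{proof}

If $\nu(x)=0$, then $B(x,\del)=\{x\}$ and $W(t,x)=0$ for small $t$, so that $\gamma_t(x)=x$. All the estimates on balls below are trivial at such points, and we leave this case aside.

We record four consequences, valid for $(\del,x)$ near the origin. First, part (a) at the scales $\del$ and $\del/\xi$ gives $\mu(B(x,\del))\simeq\Lambda_\nu(x,\del)$, and hence
\begin{equation}\label{doubling}
\mu(B(x,2\del))\lesssim\mu(B(x,\del)).
\end{equation}
Second, part (b) at the points $x$ and $\gamma_t^{-1}(x)$ gives
\begin{equation}\label{move}
\gamma_t^{\pm1}(x)\in B(x,\del),\qquad|t|\le a_1\del .
\end{equation}
Third, short paths \eqref{path} lift to the chart, where the $Y_j$ are bounded. So for a fixed small $c>0$,
\begin{equation}\label{lift}
|\Phi^{-1}(y)-\Phi^{-1}(y')|\lesssim\rho(y,y')/\del,\qquad y,y'\in B(x,2c\del).
\end{equation}
Finally, for a fixed small $\eta_0$ and Borel $F\ge0$, put
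$$
I_\del F(x)=\int_{B^q(\eta_0)}F(e^{v\cdot Z}x)dv .
$$
The map $v\mapsto e^{v\cdot Y}0$ is bounded in $C^2$, and its differential at $0$ has a $\nu\times\nu$ minor of size $\simeq1$. It therefore pushes Lebesgue measure on $B^q(\eta_0)$ to a measure whose density is bounded above, and bounded below on a fixed ball about $0$. After decreasing $c$, we get
\begin{equation}\label{transfer}
\langle F\rangle_{B(x,c\del),1}\lesssim I_\del F(x)\lesssim\langle F\rangle_{B(x,\del),1}.
\end{equation}
This comparison is due to Street; see \cite[Section 5.1]{Hu} for the case $\nu=n$.

\section{A uniform modulus of continuity}

\subsection{Two known results}

Let $\Theta_\omega(u)$ be a smooth family of maps near $0\in\R^\nu$ with $\Theta_0(u)\equiv u$. Let $\Gamma(u,\tau)=\Theta_{\omega_\nu}\circ\dots\circ\Theta_{\omega_1}(u)$, where $\tau=(\omega_1,\dots,\omega_\nu)$.

\begin{thm}[{\cite[Theorem 8.8]{CNSW}, \cite[Theorem 9.1]{St2}}]\label{CJ}
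If $\Theta$ is curved to finite order at $0$, then $\partial_\tau^\beta\Delta(0,0)\ne0$ for some multi-index $\beta$ and some $\nu\times\nu$ minor $\Delta$ of $\partial\Gamma/\partial\tau$.
\end{thm}

\begin{prop}[{\cite[Proposition 7.2]{CNSW}}]\label{push}
Let $\Psi$ be a smooth map from a closed Euclidean ball to $\R^\nu$. Suppose that a $\nu\times\nu$ minor $\Delta$ of $d\Psi$ satisfies $|\partial^\beta\Delta|\ge c>0$ on the ball, and let $w\in C^1$ be supported in the ball. Then $\Psi_*(w\,d\tau)$ has a density $G$, and
$$
\int|G(u+y)-G(u)|du\le C|y|^\varepsilon .
$$
Here $\varepsilon>0$ depends only on $|\beta|$, and $C$ depends only on $|\beta|$, $c$, the ball, $\|\Psi\|_{C^{|\beta|+2}}$ and $\|w\|_{C^1}$.
\end{prop}

\subsection{The main lemma}

Proposition \ref{chart} does not bound the families $\wg$ in $C^\infty$ on any fixed neighborhood. The first step of the next proof gets around this.

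\begin{lem}\label{modulus}
There are $a,\eta',\varepsilon>0$, with $2a\le a_1$, such that the following holds for $(\del,x)$ near the origin. Let $\theta_t$ be $\wg_t$ or $\wg_t^{-1}$, and let $\kappa\in C^1_c(B^k(2a)\times B^\nu(\eta'))$. Then
$$
Af(u)=\int f(\theta_t(u))\kappa(t,u)dt
$$
satisfies $\|Af\|_{H^\varepsilon(\R^\nu)}\lesssim\|\kappa\|_{C^1}\|f\|_{L^2(B^\nu(\eta))}$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the iterate of $\Theta_{(t,t')}=\theta_{t'}^{-1}\circ\theta_t$.

\emph{Step I.} We claim that for some integer $N$,
\begin{equation}\label{uniformCJ}
\max_{|\beta|\le N}\max_\Delta|\partial_\tau^\beta\Delta(0,0)|\ge1/N\qquad\text{whenever }\del,|x|<1/N .
\end{equation}
Otherwise choose, for each large $N$, a pair $(\del_N,x_N)$ at which \eqref{uniformCJ} fails. Along a subsequence the rank is constant. These pairs tend to the origin, so by Proposition \ref{chart}(c) and the Arzel\`a--Ascoli theorem, a further subsequence of the $\wg$ and the $Y_j$ converges locally in every $C^m$.

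The limits of the $Y_j$ span at $0$, and by Proposition \ref{chart}(d) they are brackets of the limit of $\wg$. That limit is thus curved to finite order. So is the limit of $\Theta$, since setting one of $t,t'$ equal to $0$ reduces $\Theta$ to $\wg$. But every $\partial^\beta_\tau\Delta(0,0)$ vanishes in the limit, which contradicts Theorem \ref{CJ}.

Having fixed $N$, shrink the neighborhood so that $\|\wg\|_{C^{N+3}}\lesssim1$. Then choose $a$ and $\eta'$ so small that the derivative selected in \eqref{uniformCJ} has size at least $1/(2N)$ for $|u|\le\eta'$ and $|\tau|\le4na$.

\emph{Step II.} We run the iteration argument of \cite{CNSW}. Normalize $\|\kappa\|_{C^1}=1$, and let $P=AA^*$, where the adjoint is taken with respect to Lebesgue measure. Then
$$
P^\nu f(u)=\int f(\Gamma(u,\tau))w(u,\tau)d\tau,
$$
where $\|w\|_{C^1}\lesssim1$ and $w$ is supported in the region just described. Let $\Delta_yf=f(\cdot+y)-f$. Proposition \ref{push} gives $\|P^\nu\Delta_y\|_{L^\infty\to L^\infty}\lesssim|y|^\varepsilon$. The norm on $L^1$ is $O(1)$, so the norm on $L^2$ is $O(|y|^{\varepsilon/2})$.

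For $F=\Delta_yf$, the spectral theorem and H\"older's inequality give
$$
\|A^*F\|_2^2=\langle PF,F\rangle\le\langle P^\nu F,F\rangle^{1/\nu}\|F\|_2^{2-2/\nu}\lesssim|y|^{\varepsilon/(2\nu)}\|f\|_2^2 .
$$
By duality $\|\Delta_yA\|_{L^2\to L^2}\lesssim|y|^{\varepsilon/(4\nu)}$. This implies the Sobolev bound with any smaller exponent.
\end{proof}

\section{The sparse domination}

\subsection{The $L^p$ improving property}

Fix a ball $\Omega_1$ about $0\in\R^n$ and $\del_1>0$, so small that the results of Sections 3 and 4 hold at all scales $\del\le2\del_1$ and all points of $B(x,2\del_1)$, $x\in\Omega_1$. Put
$$
A_\del f(x)=\int_{|t|<a}f(\gamma_{\del t}(x))dt .
$$
We define $\Sigma$ to be the interior of the set of $(\frac1r,\frac1s)$, $1\le r\le s\le\infty$, for which
\begin{equation}\label{improving}
\langle A_\del f\rangle_{B(x,\del),s}\lesssim\langle f\rangle_{B(x,2\del),r},\qquad x\in\Omega_1,\ \del\le\del_1 .
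\end{equation}

The differential of $\gamma_t$ is $I+O(|t|)$. Hence its Jacobian with respect to $\mu$ is $1+O(|t|)$ on every leaf. Together with \eqref{move}, this gives \eqref{improving} for $r=s$.

Decrease the constant $c$ in \eqref{lift} so that $B(x,2c\del)\subset\Phi(B^\nu(\eta'/2))$. Lemma \ref{modulus}, Sobolev embedding and Proposition \ref{chart}(a) give $s_0>2$ such that
$$
\langle A_\del|f|\rangle_{B(y,c\del),s_0}\lesssim\langle f\rangle_{B(y,\del),2}.
$$
We cover $B(x,\del)$ by boundedly many such balls and obtain \eqref{improving} for $(r,s)=(2,s_0)$. By interpolation, $\Sigma$ contains the open triangle with vertices $(0,0)$, $(1,1)$ and $(\frac12,\frac1{s_0})$. This proves the first assertion of Theorem \ref{main}.

\subsection{The setting on a leaf}

Fix balls $V_0\Subset V\Subset\Omega_1$ about $0$, and let $\del_0$ be sufficiently small in terms of these and $\del_1$. Let $z\in V$. By \eqref{doubling} and Lemma \ref{plump} there is a space of homogeneous type $U$ with
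$$
B(z,10\del_0)\subset U\subset B(z,20\del_0),
$$
whose doubling constant is bounded independently of $z$. We equip it with the cubes of Theorem \ref{cubes}, with the same $\vt$ for all $z$, and set $a_0=\vt a\del_0/2$.

Let $\{\chi_j\}_{j\ge0}\subset C_0^\infty(B^k(a))$ be bounded in $C^1$, with $\int\chi_j=0$ for $j\ge1$. Define
$$
T_jf(x)=\int f(\gamma_{\del_jt}(x))\chi_j(t)dt,\qquad T^\sharp f=\sup_i\Big|\sum_{j\le i}T_jf\Big| .
$$

It suffices to prove \eqref{sparse} for $T^\sharp$. To see this for $M$, take a smooth $\chi\ge0$ supported in $B^k(\vt a)$ and equal to $1$ on $B^k(\vt a/2)$. Let $\chi_0=\chi$, and $\chi_j=\chi-\vt^k\chi(\vt\,\cdot)$ for $j\ge1$. The partial sums telescope, so $Mf\lesssim T^\sharp|f|$.

A Calder\'on--Zygmund kernel supported in $\{|t|<a_0\}$ can be written as
$$
K=\sum_{j\ge0}\del_j^{-k}\chi_j(\cdot/\del_j)
$$
in the sense of distributions, with $\chi_j$ as above; see \cite{NRS} and \cite[Section 5.2]{Hu}. The sum over $j\le i$ is $O(\del_i^{-k})$ and equals $K$ for $|t|\ge a\del_{i+1}$. Hence $|Tf|\le T^\sharp f$ and $T_*f\le T^\sharp f+CMf$.

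Let $\phi:U\to[0,1]$ equal $1$ on $B(z,\del_0)$, vanish outside $B(z,2\del_0)$, and be Lipschitz for $\rho$ with constant $1/\del_0$. Put $R_j=\phi T_j$. By \eqref{move} this is an operator on functions on $U$. From now on adjoints are taken in $L^2(U,\mu)$.

\begin{prop}\label{properties}
The following hold uniformly in $z$ and $j$.
\begin{enumerate}
\item[(P1)] $R_j$ and $R_j^*$ are bounded on $L^p(U)$ for $1\le p\le\infty$. The values $R_jf(x)$ and $R_j^*f(x)$ depend only on the restriction of $f$ to $B(x,\del_j)$.
\item[(P2)] $\|R_j1\|_\infty+\|R_j^*1\|_\infty\lesssim\vt^j$.
\item[(P3)] $\|(I-E_{j+m})R_j\|_{2\to2}+\|(I-E_{j+m})R_j^*\|_{2\to2}\lesssim\vt^{\varepsilon m}$ for $m\ge0$.
\item[(P4)] $\langle R_jf\rangle_{Q,s}\lesssim\langle f\rangle_{Q^*,r}$ for $Q\in\calG_j$ and $(\frac1r,\frac1s)\in\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
A change of variables on the leaf gives
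$$
R_j^*f(y)=\int(\phi f)(\gamma_{\del_jt}^{-1}(y))\,\big(1+O(\del_j)\big)\,\overline{\chi_j(t)}\,dt .
$$
This formula and \eqref{move} give (P1). They also give (P2), since $\int\chi_j=0$ for $j\ge1$ and $\phi$ varies by $O(\vt^j)$ on balls of radius $\del_j$. Property (P4) follows from \eqref{improving}.

For (P3) we may assume that $\vt^m\le c$. Let $F$ be $T_jf$ or $R_j^*f$, let $x\in B(z,4\del_0)$, and let $\Phi=\Phi_{x,\del_j}$. We claim that on $B^\nu(\eta'/2)$ the function $F\circ\Phi$ agrees with a function $G$ satisfying
\begin{equation}\label{sobolev}
\|G\|_{H^\varepsilon}\lesssim\langle f\rangle_{B(x,\del_j),2}.
\end{equation}
For $T_jf$ this is Lemma \ref{modulus}. For the adjoint we have
$$
F(\Phi(u))=\frac1{h(u)}\int\big(h\cdot(\phi f)\circ\Phi\big)(\wg_t^{-1}(u))\,|\det d\wg_t^{-1}(u)|\,\overline{\chi_j(t)}\,dt .
$$
Lemma \ref{modulus} applies to the integral, and multiplication by the bounded Lipschitz function $h(0)/h$ preserves $H^\varepsilon$ locally. This proves \eqref{sobolev}.

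A cube of $\calG_{j+m}$ that meets $B(x,c\del_j)$ lies in $B(x,2c\del_j)$. By \eqref{lift}, its preimage under $\Phi$ has diameter $O(\vt^m)$. Mollify $G$ at scale $\lambda$. The error is $O(\lambda^\varepsilon\|G\|_{H^\varepsilon})$ in $L^2$, and the mollified function has Lipschitz constant $O(\lambda^{-1-\nu/2}\|G\|_2)$. With $\lambda=\vt^{m/(2+\nu)}$ we obtain
$$
\langle(I-E_{j+m})F\rangle_{B(x,c\del_j),2}\lesssim\vt^{\varepsilon m}\langle f\rangle_{B(x,\del_j),2}.
$$
Square this, multiply by $\mu(B(x,\del_j))$, and sum over a maximal $c\del_j$-separated set of points $x\in B(z,4\del_0)$. This proves (P3) for $R_j^*$. It also proves it for $R_j$, because the commutator of $\phi$ with $E_{j+m}$ has norm $O(\vt^{j+m})$.
\end{proof}

\section{Proof of the main result: Part I}

In this section and the next, we assume that only finitely many $R_j$ are nonzero. No constant depends on their number. We first prove $L^p$ bounds for $R^\sharp f=\sup_i|\sum_{j\le i}R_jf|$. The argument follows the scheme of Duoandikoetxea and Rubio de Francia \cite{DR}, with martingale differences as in \cite{JSW}.

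\begin{lem}\label{orth}
We have $\|R_jD_i\|_{2\to2}+\|D_iR_j\|_{2\to2}\lesssim\vt^{\varepsilon|i-j|}$. Moreover,
\begin{equation}\label{square}
\sum_j\|(I-E_{j+m})R_jf\|_2^2\lesssim\vt^{\varepsilon m}\|f\|_2^2,\qquad m\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Properties (P1)--(P3) are symmetric in $R_j$ and $R_j^*$, so it suffices to treat $R_jD_i$. For $i>j$ use (P3) and $D_i=(I-E_{i-1})D_i$.

For $0\le i\le j$, the function $F=D_if$ is constant on the cubes of $\calG_i$. Let $N_\tau$ be the set of points within distance $\tau\del_j$ of the complement of their own cube in $\calG_i$. By (P1), $R_jF=F\cdot R_j1$ outside $N_1$, and $R_jF=R_j(F\one_{N_2})$ on $N_1$. By (P2) and \eqref{boundary},
$$
\|R_jF\|_2\lesssim\vt^j\|F\|_2+\|F\one_{N_2}\|_2\lesssim\vt^{\varepsilon(j-i)}\|F\|_2 .
$$

Combining the first assertion with (P3) gives
$$
\|(I-E_{j+m})R_jD_{j+\ell}f\|_2\lesssim\vt^{\varepsilon(m+|\ell|)}\|D_{j+\ell}f\|_2 .
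$$
Take the $\ell^2$ norm in $j$ and sum over $\ell\in\mathbb Z$ to obtain \eqref{square}.
\end{proof}

\begin{prop}\label{Lp}
For $1<p<\infty$ we have $\|R^\sharp f\|_{L^p(U)}\lesssim\|f\|_{L^p(U)}$.
\end{prop}

\begin{proof}
For $\ell,m\in\mathbb Z$ put $N=\max(|\ell|,|m|)$ and
$$
S_{\ell,m}=\sum_jD_{j+m}R_jD_{j+\ell}.
$$
By orthogonality and Lemma \ref{orth}, $\|S_{\ell,m}\|_{2\to2}\lesssim\vt^{\varepsilon N}$.

Let $b$ have mean zero and be supported in $P\in\calG_i$. Then $D_{j+\ell}b$ vanishes if $j+\ell\le i$, and is supported in $P$ otherwise. The terms of $S_{\ell,m}b$ with $j\le i-N$ therefore vanish, and by (P1) those with $j>i+N$ are supported in $P^{**}$. Each of the $2N$ remaining terms has $L^1$ norm $O(\|b\|_1)$.

The dyadic Calder\'on--Zygmund decomposition now shows that $S_{\ell,m}$ is of weak type $(1,1)$ with constant $O(N+1)$. The same holds for its adjoint. By interpolation and duality, $\|S_{\ell,m}\|_{p\to p}\lesssim\vt^{\varepsilon N}$, with $\varepsilon$ depending on $p$. Finally,
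$$
\sum_{j\le i}R_jf=\sum_{\ell,m}E_{i+m}S_{\ell,m}f,
$$
and Doob's inequality completes the proof.
\end{proof}

\section{Proof of the main result: Part II}

\subsection{The recursive estimate}

Fix $(\frac1r,\frac1s)\in\Sigma$, so that $1<r<s<\infty$. This point is a convex combination, with positive weights, of $(\frac12,\frac12)$ and another point of $\Sigma$. Interpolation between (P3) and (P4) gives
\begin{equation}\label{gain}
\big\langle(I-E_{j+m})R_j(I-E_{j+\ell})f\big\rangle_{Q,s}\lesssim\vt^{\varepsilon(m+\ell)}\langle f\rangle_{Q^{**},r},\qquad Q\in\calG_j,\ \ell,m\ge0 .
\end{equation}
Estimates of this form underlie the sparse bounds in \cite{La,Hu,CDPV,BRS}. For $Q\in\calG_{j_0}$, define
$$
R_Qf=\one_Q\sup_{i\ge j_0}\Big|\sum_{j=j_0}^iR_jf\Big| .
$$

\begin{lem}\label{recursion}
For every cube $Q$ and bounded $f$ there is a family $\calP$ of disjoint subcubes of $Q$, with $\sum_{P\in\calP}\mu(P)\le\mu(Q)/2$, such that for all bounded $g$,
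$$
\int R_Qf\,|g|\,d\mu\le C\mu(Q)\langle f\rangle_{Q^*,r}\langle g\rangle_{Q,s'}+\sum_{P\in\calP}\int R_Pf\,|g|\,d\mu .
$$
\end{lem}

\begin{proof}
By (P1) and homogeneity, we may assume that $f$ is supported in $Q^*$ and that $\langle f\rangle_{Q^*,r}=1$. Proposition \ref{Lp} then gives $\|R_Qf\|_r^r\lesssim\mu(Q)$.

\emph{Step I: the stopping cubes.} Let $\lambda$ be a large constant, and let $\calP'$ be the family of maximal cubes $P'$ with $\langle f\rangle_{P',r}>\lambda$. For large $\lambda$, none of them belongs to $\calG_0$. Let $\Omega$ be the union of the balls $(P')^{**}$, $P'\in\calP'$, and of all subcubes of $Q$ on which the average of $R_Qf$ exceeds $\lambda$. Then $\mu(\Omega)\lesssim\lambda^{-r}\mu(Q)$, and we fix $\lambda$ so that $\mu(\Omega)\le\mu(Q)/2$. Let $\calP$ be the family of maximal subcubes of $Q$ contained in $\Omega$, and write $i(P)>j_0$ for the generation of $P\in\calP$.

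By Lebesgue differentiation, $R_Qf\le\lambda$ almost everywhere outside $\bigcup\calP$. The parent of $P\in\calP$ is not contained in $\Omega$, so $\langle R_Qf\rangle_{P,1}\lesssim1$. On $P$ we therefore have, for $i<i(P)$,
$$
\Big|\sum_{j=j_0}^iR_jf\Big|\le C+\sum_{j=j_0}^{i(P)-1}|(I-E_{i(P)})R_jf| .
$$
It follows that
\begin{equation}\label{pointwise}
R_Qf\le C\one_Q+\sum_{m\ge1}G_mf+\sum_{P\in\calP}R_Pf,
\end{equation}
where
$$
G_mf=\sum_{P\in\calP,\ i(P)-m\ge j_0}\one_P\,|(I-E_{i(P)})R_{i(P)-m}f| .
$$
By H\"older's inequality, it remains to prove
\begin{equation}\label{Gm}
\|G_mf\|_s\lesssim\vt^{\varepsilon m}\mu(Q)^{1/s}.
\end{equation}

\emph{Step II: the good function.} Write $f=f_0+\sum_ib_i$, where
$$
b_i=\sum_{P'\in\calP'\cap\calG_i}(f-E_if)\one_{P'} .
$$
Then $\|f_0\|_\infty\lesssim1$ and $\|f_0\|_1\lesssim\mu(Q)$. The cubes of $\calP$ are disjoint, so \eqref{square} gives $\|G_mf_0\|_2^2\lesssim\vt^{\varepsilon m}\mu(Q)$. The function $G_mf_0$ is also $O(1)$ and supported in $Q$. Hence \eqref{Gm} holds for $f_0$.

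\emph{Step III: the bad functions.} We have $E_ib_i=0$ and
\begin{equation}\label{bad}
\sum_i\|b_i\|_r^r\lesssim\mu(Q),\qquad\langle b_i\rangle_{L^{**},r}\lesssim1\quad\text{for }L\in\calG_j,\ j\le i .
\end{equation}
Let $P\in\calP$ and $j=i(P)-m\ge j_0$, and let $L\in\calG_j$ be the ancestor of $P$. By maximality, $L$ is not contained in $\Omega$. If a cube $P'\in\calP'$ of generation at most $j$ met the $\del_j$-neighborhood of $L$, we would have $L\subset(P')^{**}\subset\Omega$. Hence $R_jb_i=0$ on $L$ for all $i\le j$.

By Minkowski's inequality, the disjointness of $\calP$ and \eqref{gain},
\begin{align*}
\Big\|G_m\sum_ib_i\Big\|_s
&\le\sum_{\ell\ge1}\Big(\sum_j\|(I-E_{j+m})R_jb_{j+\ell}\|_s^s\Big)^{1/s}\\
&\lesssim\sum_{\ell\ge1}\vt^{\varepsilon(m+\ell)}\Big(\sum_j\sum_{L\in\calG_j}\mu(L)\langle b_{j+\ell}\rangle_{L^{**},r}^s\Big)^{1/s}.
\end{align*}
Since $s>r$, the second bound in \eqref{bad} allows us to replace $\langle b_{j+\ell}\rangle_{L^{**},r}^s$ by $\langle b_{j+\ell}\rangle_{L^{**},r}^r$. For each $j$ the balls $L^{**}$ have bounded overlap. The inner double sum is therefore $\lesssim\sum_j\|b_{j+\ell}\|_r^r\lesssim\mu(Q)$, which proves \eqref{Gm}.
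\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{recursion} to the cubes of $\calG_0$, with $g\one_{B(z,\del_0)}$ in place of $g$, and iterate. Discard the cubes that miss $B(z,\del_0)$. The process ends because only finitely many $R_j$ are nonzero.

For the selected cubes $Q$, the sets $Q\setminus\bigcup\calP$ are pairwise disjoint and have measure at least $\mu(Q)/2\gtrsim\mu(Q^*)$. The balls $Q^*$ thus form a $\sigma$-sparse family in $B(z,10\del_0)$, with $\sigma$ independent of $z$. Since $\phi=1$ on $B(z,\del_0)$, monotone convergence in the number of scales gives
$$
\int_{B(z,\del_0)}T^\sharp f\,|g|\,d\mu\lesssim\sup_\calS\Lambda_{\calS,r,s'}(f,g),
$$
where $\calS$ ranges over all such families. The supremum is finite because $f$ and $g$ are bounded, so some family attains at least half of it. The reductions of Section 5.2 complete the proof.
\end{proof}

\subsection{From the leaves to $\R^n$}

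\begin{proof}[Proof of Corollary \ref{weighted}]
Fix $z\in V$ for which \eqref{Ap} holds. By Lemma \ref{plump}, the same condition holds on the balls of $U$, with constant $O(A)$. H\"older's inequality shows that $w\in A_{p/r}(U)$ and $w^{1-p'}\in A_{p'/s'}(U)$.

Let $\mathcal M_rf=(\mathcal M|f|^r)^{1/r}$, where $\mathcal M$ is the uncentered Hardy--Littlewood maximal operator of $U$. Sparseness and Muckenhoupt's theorem on spaces of homogeneous type \cite{Ca} give
$$
\Lambda_{\calS,r,s'}(f,g)\lesssim\int_U\mathcal M_rf\,\mathcal M_{s'}g\,d\mu\le C_A\|f\|_{L^p(U,w)}\|g\|_{L^{p'}(U,w^{1-p'})}.
$$
By \eqref{sparse} and duality,
$$
\int_{B(z,\del_0)}(\calT f)^pw\,d\mu\le C_A\int_{B(z,20\del_0)}|f|^pw\,d\mu .
$$
In view of \eqref{doubling} and \eqref{transfer}, this implies
$$
I_{\del_0}\big((\calT f)^pw\big)(z)\le C_A\,I_{20\del_0/c}\big(|f|^pw\big)(z).
$$
Now integrate over $z\in V$ with respect to Lebesgue measure. Since $\del_0$ is small, the maps $z\mapsto e^{v\cdot Z}z$ on both sides are diffeomorphisms with Jacobian $\simeq1$, and their images of $V$ contain $V_0$. The weighted inequality follows from Fubini's theorem. For the last assertion take $w=1$.
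\end{proof}

\begin{rem}
Theorem \ref{main} holds on every leaf, so it is automatically uniform in parameters. Indeed, if $\gamma_t(x;y)$ is jointly tame, we may apply it to $(x,y)\mapsto(\gamma_t(x;y),y)$. The resulting sparse bounds are uniform for $y$ near $0$, however the curvature degenerates.
\end{rem}

\section{Sharpness}

Both counterexamples come from one computation.

\begin{lem}\label{example}
Let $\gamma_t(x,y)=(x+F(t,y),y)$ be a smooth family on $\R^2$, with $k=1$. Suppose that on a sequence of intervals $J_i$ shrinking to $0$ we have
$$
F(t,y)=b(y)\arsinh\big(t/\omega(y)\big),
$$
where $b,\omega$ are positive and continuous, $\sup_{J_i}\omega\to0$, and $\sup_{J_i}b\log(1/\omega)\to0$. Let $1<p<\infty$. Then for all $V_0$ and $a_0$, the operator $M$ is unbounded from $L^p(\R^2)$ to $L^p(V_0)$. So is $T$, for some $K$ supported in $\{|t|<a_0\}$.
\end{lem}

\begin{proof}
Put $L=L(y)=\arsinh(a_0/(2\omega))$. Then $L\to\infty$ and $bL\to0$ uniformly on $J_i$, so all the sets below lie in $V_0$ for large $i$. We substitute $t=\omega\sinh u$.

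Let $f$ be the indicator of $\{y\in J_i,\ 0<x<b\}$. If $x=-bv$ with $0<v<L-1$, then $f(\gamma_t(x,y))=1$ for $\omega\sinh v<t<\omega\sinh(v+1)$. Since $\sinh v\le e^{-1}\sinh(v+1)$, we get $Mf(x,y)\ge1/2$. Thus
$$
\|Mf\|_{L^p(V_0)}^p\ge2^{-p}\inf_{J_i}(L-1)\,\|f\|_p^p .
$$

Next let $K=p.v.\,\zeta(t)/t$, where $\zeta\in C_0^\infty(-a_0,a_0)$ is even, nonnegative and equal to $1$ on $[-a_0/2,a_0/2]$. Let $f$ be the indicator of $\{y\in J_i,\ 0<x<bL\}$. For $-bL/2<x<0$ only positive $u$ contribute, and
$$
Tf(x,y)=\int_0^\infty f(x+bu,y)\,\zeta(\omega\sinh u)\coth u\,du\ge L/2 .
$$
Approximating $f$ from below by nonnegative smooth functions shows that $T$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Case I: o-minimal structures.} Suppose the structure is polynomially bounded. If $F\in\calC$ has vanishing Taylor series, then the definable function $\sup_{|x|\le\lambda}|F(x)|$ is $O(\lambda^m)$ for all $m$, and so vanishes for small $\lambda$. Thus (a) holds, and (b) and (c) hold by Corollary \ref{weighted}.

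Otherwise the exponential function is definable, by Miller's dichotomy \cite{Mi}. Then (a) fails, because $e^{-1/y^2}\in\calC$. The function
$$
F(t,y)=e^{-1/y^2}\arsinh(t/|y|),\qquad F(t,0)=0,
$$
is smooth and definable. By Lemma \ref{example}, (b) and (c) fail too.

\emph{Case II: Denjoy--Carleman classes.} If (a) holds, then every $\gamma\in\calC$ is tame by \cite{RSW}, and Corollary \ref{weighted} gives (b) and (c).

If (a) fails, then the decreasing sequence $\lambda_j=m_{j-1}/(jm_j)$ is summable. In particular $m_j^{1/j}\to\infty$. The functions $\psi_i(t)=\arsinh(it)$, $i=1,2,\dots$, are analytic on $[-1,1]$, so they satisfy $|\psi_i^{(j)}|\le C_ij!\,m_j$ there.

For small $\tau>0$, convolve the normalized indicators of intervals of lengths $\tau$ and $\min(\lambda_j,\tau)$, $j\ge1$. By \cite[Theorem 1.3.5]{Ho}, this gives a nonzero smooth $\beta\ge0$ with $|\beta^{(j)}|\le C_\tau2^jj!\,m_j$. The length of its support tends to $0$ with $\tau$. Choose translates $\beta_i$ of such functions, with disjoint supports shrinking to $0$, and put
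$$
F(t,y)=\sum_i\epsilon_i\beta_i(y)\psi_i(t).
$$
Log-convexity gives $m_jm_l\le m_{j+l}$. Hence $F\in\calC$ if the $\epsilon_i>0$ decrease fast enough. Lemma \ref{example} applies with $\omega=1/i$ and $b=\epsilon_i\beta_i$, on intervals where $\beta_i>0$. So (b) and (c) fail.
\end{proof}

\end{document}
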